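# Borrowing from Secondary Datasets without Trusting Their Models: A Sharp Square-Root Law for Tests in the Main Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Working models for secondary outcomes can multiply the information in a main analysis by a factor $E$, but the resulting inference fails when those models are wrong. We determine how much of this gain a test can keep if its level must hold under arbitrary misspecification of every secondary model. For every set of alternatives, in any dimension, it can match the minimax test on a main sample that is $\sqrt{2E-1}$ times as large. The comparison holds up to an arbitrarily small error and an enlargement of the alternatives by a radius of order $n^{-1/2}$ that does not depend on the dimension. The factor $\sqrt{2E-1}$ cannot be improved: it is exact for dense and smooth alternatives, where an explicit test attains it. At thresholds for consistent detection the whole factor $E$ is kept. We prove these results in the Gaussian limit experiment and transfer them to subject-level data with unknown covariance.

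## 1. Introduction

Cohort studies and trials record many outcomes besides the primary endpoint. Chen, Han and He (2022) showed that an over-identified working model for a secondary outcome can sharpen the main analysis through empirical likelihood weights. Chen, Wang and Chen (2023) extended this to several secondary datasets with their MinBo method, and reported up to threefold efficiency gains in a study of hypertension. Recent work along related lines includes Wolf, Koopmeiners and Vock (2026) and Wang et al. (2026).

The aim of this literature is to gain efficiency without making the main analysis depend on the secondary models. That aim has been met only in part. The robustness of MinBo presumes that each working moment equation has a root in the population, which is a substantive assumption for an over-identified equation. Other approaches assume a bound on the misspecification (Armstrong and Kolesár, 2021; Kimura and Tamano, 2026) or accept a higher worst-case risk (Armstrong, Kline and Sun, 2025). Without such concessions the known results are largely negative. Strict type I error control rules out any gain when a uniformly most powerful test exists (Kopp-Schneider, Calderazzo and Wiesenfarth, 2020), and valid confidence intervals can hardly adapt (Chen, Zhang and Ye, 2021).

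These negative results concern essentially one parameter. We show that the picture changes for hypotheses about many coefficients or a whole regression function. Suppose that trusting the working models would multiply the information by $E$.

* For **every** set of alternatives, a test that is valid whatever the secondary data are can keep a factor of at least $\sqrt{2E-1}$, up to a parametric margin. This is our main result (Theorem 3).
* The factor is exactly $\sqrt{2E-1}$ for dense and smooth alternatives, so it is the best universal constant (Theorem 1).
* At every threshold for consistent detection the factor is $E$ (Theorem 2).

Our tests condition on the statistic that is sufficient for the misspecification under the null. This device is familiar from weak instruments (Moreira, 2003), and related ideas appear in multiple testing (Cai, Sun and Wang, 2019) and in tests that use indirect information (Hoff, 2022; McCormack and Hoff, 2023). The closest calculation is that of Andrews and Stock (2007). After relabelling, their problem with many weak instruments is the rotation-invariant case of Theorem 1, and we do not claim that case as new. Gerber and Polyanskiy (2024) found a product trade-off between two sample sizes in a different problem, for particular classes and up to constants. To our knowledge, no bound for arbitrary alternatives was known. Our proof uses a decomposition of Gaussian polynomials due in various forms to De and Servedio (2014) and Herry, Malicet and Poly (2024); see also Assaad (2026).

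Section 2 presents the framework and the results, Section 3 illustrates their size, and Section 4 concludes. All proofs are in the Supporting Information.

## 2. The proposed framework

### 2.1 Basic setup and existing methods

Each of $n$ independent subjects has main data $D_0$ and secondary data $D_1,\dots,D_K$. Let $g=g(D_0;\beta_0)\in\mathbb R^p$ be the main estimating function at a hypothesized value. The null hypothesis is $\mathbb Eg=0$. Let $h\in\mathbb R^q$ collect the over-identifying moment functions of all $K$ working models, after their nuisance parameters have been eliminated. The working models assert that $\mathbb Eh=0$.

Until Section 2.5 we work in the limit experiment for $\sqrt n$ times the sample means, in which one observes $(W_g,W_h)\sim N\{(\mu_g,\mu_h),\Sigma\}$ with $\Sigma$ nonsingular. Put $\Omega=\Sigma_{hh}-\Sigma_{hg}\Sigma_{gg}^{-1}\Sigma_{gh}$ and

$$Y=\Sigma_{gg}^{-1/2}W_g,\qquad S=\Omega^{-1/2}(\Sigma_{hg}\Sigma_{gg}^{-1}W_g-W_h).$$

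Then

$$Y\sim N(\theta,I),\qquad S\sim N(B\theta+\delta,I),\qquad Y\text{ and }S\text{ are independent}. \tag{1}$$

Here $\theta=\Sigma_{gg}^{-1/2}\mu_g$ is the signal in units of standard errors, $\delta=-\Omega^{-1/2}\mu_h$ is the misspecification, and $B=\Omega^{-1/2}\Sigma_{hg}\Sigma_{gg}^{-1/2}$. By rotating, and by adding or dropping coordinates of $S$ that carry no signal, we may take $B=\operatorname{diag}(b_1,\dots,b_p)$ with $b_j\ge0$.

When $\delta=0$ the information for $\theta$ is

$$J=I+B^2=\operatorname{diag}(E_1,\dots,E_p).$$

The $E_j$ are the relative efficiencies of the estimator that stacks all estimating functions (Qin and Lawless, 1994). That estimator and the MinBo estimators correspond to statistics $Y+LS$ for a matrix $L$. If $L\ne0$, the associated Wald test has size one when $\delta$ is unrestricted.

A test $\psi(Y,S)\in[0,1]$ is *robust of level* $\alpha$ if $\sup_\delta\mathbb E_{0,\delta}\psi\le\alpha$. It has *conditional level* $\alpha$ if $\int\psi(y,s)\,\gamma(dy)\le\alpha$ for every $s$, where $\gamma$ is the standard Gaussian measure. The second property implies the first. For a set $\Theta\subset\mathbb R^p$ of alternatives, define

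$$\operatorname{Rob}_\alpha(\Theta)=\sup_{\psi\text{ robust of level }\alpha}\ \inf_{\theta\in\Theta}\mathbb E_{\theta,0}\,\psi .$$

This is the best power available when the working models happen to be right, among tests that stay valid when they are wrong.

As a benchmark, let $\operatorname{Pow}_\alpha(\Theta;M)$ be the minimax power at level $\alpha$ for testing $\theta=0$ against $\Theta$ from a trusted observation $N(M^{1/2}\theta,I)$. The choice $M=I$ is the main analysis alone, $M=cI$ is a main sample $c$ times as large, and $M=J$ is the analysis that trusts the working models. The central object is

$$H=(2J-I)^{1/2}=\operatorname{diag}(H_1,\dots,H_p),\qquad H_j=\sqrt{2E_j-1}.$$

We write $\Theta^R=\{\theta+u:\theta\in\Theta,\ \|u\|\le R\}$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Remark 1.** If $\Theta$ is closed and convex, nothing is gained. Let $\theta^*$ be its point of least norm. The null point $\delta=B\theta^*$ gives $S$ the same law as the alternative $\theta^*$. Hence $\operatorname{Rob}_\alpha(\Theta)\le\Phi(\|\theta^*\|-z_\alpha)$, which is attained from $Y$ alone. This is the familiar impossibility for a one-sided test of one coefficient.

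### 2.2 Dense and smooth alternatives

Let $\Theta=\{\theta:(\theta_1^2,\dots,\theta_p^2)\in\mathcal K\}$ with $\mathcal K\subset[0,\infty)^p$ closed and convex. This covers the complement of a ball and a Sobolev ellipsoid with a ball removed (Ermakov, 1990; Ingster and Suslina, 2003). Let $x$ minimize $\sum_jH_j^2x_j^2$ over $\mathcal K$, and set

$$T=\sum_jx_j\,(Y_j^2-1+2b_jY_jS_j). \tag{2}$$

We reject when $T$ exceeds its upper $\alpha$ quantile, computed with $S$ held fixed and $Y\sim N(0,I)$. This test has conditional level $\alpha$.

**Theorem 1.** *Fix $\alpha\in(0,1)$ and consider a sequence of such problems with*

$$\tfrac12\sum_jH_j^2x_j^2\to\lambda^2\in(0,\infty),\qquad \max_jH_j^2x_j\to0 .$$

*Then $\operatorname{Rob}_\alpha(\Theta)\to\Phi(\lambda-z_\alpha)$, and the test (2) attains this limit. Moreover, $\operatorname{Pow}_\alpha(\Theta^R;cH)\to\Phi(c\lambda-z_\alpha)$ for all fixed $R\ge0$ and $c>0$.*

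**Remark 2.** For $\Theta=\{\|\theta\|\ge r\}$ we have $x_j=r^2/(H_j^2p_{\rm eff})$, where

$$p_{\rm eff}=\sum_j(2E_j-1)^{-1}.$$

If $p_{\rm eff}\to\infty$ and $r^2/\sqrt{2p_{\rm eff}}\to\lambda$, the theorem applies. The limiting power is that of a chi-square test with $p_{\rm eff}$ degrees of freedom in place of $p$. The $E_j$ need not be bounded here, so a growing number of secondary datasets can improve the separation rate itself.

### 2.3 Detection thresholds

In many problems, such as sparse detection, the attainable power jumps from trivial to full at a critical sample size. Robustness does not move such a threshold.

**Theorem 2.** *Let $\eta,\varepsilon\in(0,1)$ and $1\le\bar E<\infty$. There is $\alpha_0=\alpha_0(\eta,\varepsilon,\bar E)>0$ with the following property. For every $p$, every $J\preceq\bar EI$ and every $\Theta$ with*

$$\operatorname{Pow}_{\alpha_0}\{\Theta;(1-\eta)J\}\ge\varepsilon,$$

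*some test of conditional level $\varepsilon$ has power at least $1-\varepsilon$ throughout $\Theta$ when $\delta=0$.*

**Remark 3.** Take a sequence of problems with bounded $J$. Suppose that the trusting analysis, using a fraction $1-\eta$ of the data, can send both error probabilities to zero. Then a robust test using all the data can do the same.

### 2.4 Generalization: arbitrary alternatives

Our main result says that the quadratic problems of Theorem 1 are the worst case.

**Theorem 3 (square-root law).** *Let $\alpha,\varepsilon\in(0,1)$ and $1\le\bar E<\infty$. There is $R=R(\alpha,\varepsilon,\bar E)<\infty$ such that, for every $p$, every $J\preceq\bar EI$ and every nonempty $\Theta\subset\mathbb R^p$,*

$$\operatorname{Rob}_\alpha(\Theta)\ \ge\ \operatorname{Pow}_\alpha\big\{\Theta^R;\ (1-\varepsilon)(2J-I)^{1/2}\big\}-\varepsilon .$$

*The bound is achieved by a test of conditional level $\alpha$. By Theorem 1, the statement becomes false if $(2J-I)^{1/2}$ is multiplied by any constant greater than one.*

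**Remark 4.** The theorem assumes no convexity, symmetry or smoothness of $\Theta$. Remark 1 shows that some enlargement is needed. On the original scale its radius is $R/\sqrt n$ in every dimension.

**Remark 5.** Let $J=EI$ and let $\|\cdot\|_*$ be any norm, scaled so that $\|\theta\|_*\le\|\theta\|$. Let $r_0(b)$ and $r_{\rm rob}(b)$ be the smallest radii at which power $b$ is attainable against $\{\|\theta\|_*\ge r\}$, by the main analysis alone and by a robust test. Theorem 3 gives

$$r_{\rm rob}(b)\le\frac{r_0(b+\varepsilon)}{(1-\varepsilon)^{1/2}(2E-1)^{1/4}}+R .$$

So robust borrowing reduces the minimax separation at first order in every norm for which $r_0\to\infty$, that is, whenever the testing problem is harder than a parametric one.

**Remark 6.** Power can also be protected against misspecification. Choose $m$ subsets of the secondary datasets, one of them empty, and test at level $\alpha/m$ with each. The combined test is robust of level $\alpha$. Its power obeys the bounds above, at level $\alpha/m$, for every listed subset whose working models are correct.

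### 2.5 Subject-level data

We return to $n$ observations from an unknown law $Q$, with $\Sigma_Q=\operatorname{Cov}_Q(g,h)$. For $\mathcal M\subset\mathbb R^p$, let $\operatorname{Rob}_\alpha(\mathcal M;\Sigma)$ be the value of the Gaussian problem with covariance $\Sigma$ and alternatives $\mu_g\in\mathcal M$.

**Theorem 4.** *Assume Condition 1 in Section A of the Supporting Information. Let $\mathcal M_n\subset\mathbb R^p$ be nonempty and let $\epsilon_n\downarrow0$. There are tests $\varphi_n$, not depending on $Q$, with properties (a) and (b).*

*(a) $\mathbb E_Q\varphi_n\le\alpha+o(1)$, uniformly over all $Q$ with $\sqrt n\|\mathbb E_Qg\|\le\epsilon_n$.*

*(b) $\mathbb E_Q\varphi_n\ge\operatorname{Rob}_\alpha(\mathcal M_n;\Sigma_Q)-o(1)$, uniformly over $Q$ that satisfy Condition 2, $\sqrt n\,\mathbb E_Qg\in\mathcal M_n$ and $\sqrt n\|\mathbb E_Qh\|\le\epsilon_n$.*

*(c) Conversely, let $P_n$ satisfy Condition 2 and $\mathbb E_{P_n}(g,h)=0$, and let the problems $(\mathcal M_n,\Sigma_{P_n})$ satisfy the hypotheses of Theorem 1. Then any tests with property (a) have power at most $\Phi(\lambda-z_\alpha)+o(1)$ at some $Q_n$ with $\sqrt n\,\mathbb E_{Q_n}g\in\mathcal M_n$, $\mathbb E_{Q_n}h=0$ and $\|\Sigma_{Q_n}-\Sigma_{P_n}\|_F\to0$.*

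**Remark 7.** Part (a) assumes nothing about the law of the secondary data. The function $h$ may be fitted or selected on an independent preliminary sample without affecting the level. Only the power bound needs its mean to be small. Part (c) shows that no use of the subject-level data, including re-weighting, beats the square-root law.

## 3. A numerical illustration

Let $g=Xe_0$ and $h=e\otimes X$, where $X$ holds the $p$ tested covariates, $e_0$ is the main residual and $e$ holds the $K$ secondary residuals. This is the redundant-covariate construction of Chen, Wang and Chen (2023). If $(e_0,e)$ is centred and independent of $X$, then $J=EI$ with $E=(1-\varrho^2)^{-1}$, where $\varrho$ is the multiple correlation of $e_0$ with $e$. The robust factor is therefore $\{(1+\varrho^2)/(1-\varrho^2)\}^{1/2}$.

Table 1 gives limiting powers against dense alternatives at $\alpha=0.05$, when the main analysis alone has power $0.30$. The entries come from Theorem 1 and are not simulations.

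**Table 1.** Robust and trusting analyses as $p\to\infty$.

| $E$ | Robust factor $\sqrt{2E-1}$ | Robust power | Trusting power |
|---|---|---|---|
| 1.25 | 1.22 | 0.39 | 0.40 |
| 2 | 1.73 | 0.62 | 0.72 |
| 3 | 2.24 | 0.81 | 0.96 |
| 5 | 3.00 | 0.96 | 1.00 |

## 4. Conclusion

Secondary datasets can improve the main analysis at first order even when validity may not depend on their models at all. Beyond the parametric scale, the information that is always available to a test is $(2J-I)^{1/2}$, and no larger multiple of it can be guaranteed.

Some limitations remain. The proof of Theorem 3 is by compactness, so it gives neither a value of $R$ nor an efficient algorithm for general $\Theta$. We do not know whether $R$ can be chosen independently of $\bar E$. Finally, the gains concern hypotheses in many dimensions; for a one-sided test of a single coefficient Remark 1 stands.

# Supporting Information

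## A. Regularity conditions and preliminary lemmas

The two conditions are used only in Theorem 4. The constants $C_0$ and $c_0$ are fixed.

**Condition 1.** The function $w=(g,h)$, which may depend on $n$, takes values in $\mathbb R^d$ with $\|w\|\le C_0\sqrt d$ and $d\log n=o(n^{2/5})$.

**Condition 2.** The eigenvalues of $\Sigma_Q$ lie in $[c_0,1/c_0]$.

For a symmetric $k$-tensor $f$ on $\mathbb R^N$, let $I_k(f)$ be the corresponding element of the $k$th Wiener chaos of a standard Gaussian vector. Its variance is $k!\|f\|^2$. We use four published facts.

**(F1)** *Hypercontractivity.* A Gaussian polynomial $P$ of degree at most $k$ satisfies $\|P\|_r\le(r-1)^{k/2}\|P\|_2$ for $r\ge2$.

**(F2)** *The Nualart–Peccati and Peccati–Tudor theorems* (Nourdin and Peccati, 2012, Theorems 5.2.7 and 6.2.3). Consider vectors with components $I_k(f_n)$ of fixed orders and with convergent covariance matrices. If the contractions of each component satisfy $\|f_n\otimes_if_n\|\to0$ for $1\le i<k$, then the vectors converge in law to a centred Gaussian vector.

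**(F3)** *Gaussian isoperimetry.* The $t$-neighbourhood of a set of Gaussian measure $a$ has measure at least $\Phi\{\Phi^{-1}(a)+t\}$.

**(F4)** *Zhai (2018).* For $n$ i.i.d. centred vectors in $\mathbb R^d$ of norm at most $\kappa$, the sum divided by $\sqrt n$ is within $\mathcal W_2$ distance $5\sqrt d\,\kappa(1+\log n)/\sqrt n$ of the Gaussian law with the same covariance.

**Lemma 1.** *Suppose that every finitely supported prior on $\Theta$ admits a test of conditional level $\alpha$ with average power at least $b$. Then one such test has power at least $b$ throughout $\Theta$.*

*Proof.* The tests whose conditional level is at most $\alpha$ for almost every $s$ form a convex, weak-$*$ compact subset of $L^\infty(\gamma\otimes\gamma)$. Each power is a continuous linear functional on this set. The minimax theorem gives the claim for finite $\Theta$, and the finite intersection property gives it in general. Finally, set the test to zero on the exceptional null set of $s$. ∎

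The same compactness shows that the supremum defining $\operatorname{Pow}_\alpha$ is attained.

Call a sequence $I_k(f_n)$ with fixed $k\ge1$ *flat* if it is bounded in $L^2$ and, for each $1\le i<k$, the operator norm of $f_n$ viewed as an $N_n^i\times N_n^{k-i}$ matrix tends to zero. Every bounded sequence of order one is flat. The norm $\|f_n\otimes_if_n\|$ is at most this operator norm times $\|f_n\|$, so (F2) applies to flat sequences.

The next lemma is a version of the known decomposition cited in Section 1. We include a proof.

**Lemma 2.** *Let $P_n$ be Gaussian polynomials of bounded degree and bounded $L^2$ norm, and let $\tau>0$. Along a subsequence, there are a fixed polynomial $F$ and a vector $G_n$ of finitely many flat sequences with $\|P_n-F(G_n)\|_2\le\tau$.*

*Proof.* Fix a free ultrafilter $\mathcal U$. Give the sequences of bounded degree and norm the inner product $\lim_{\mathcal U}\mathbb EP_nP_n'$, and factor out the null sequences. By (F1), multiplication is continuous when degrees are bounded. The sequences in the $k$th chaos form an ultraproduct $\mathcal H_k$ of Hilbert spaces, which is a Hilbert space.

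Let $\mathcal D_k\subset\mathcal H_k$ be the closed span of the sequences $I_k\{\operatorname{sym}(a_n\otimes a_n')\}$, where $a_n$ and $a_n'$ are bounded symmetric tensors of orders $i$ and $k-i$, for $1\le i<k$. Let $\mathcal P_k=\mathcal H_k\ominus\mathcal D_k$. Taking $a_n$ and $a_n'$ to be leading singular vectors of $f_n$ shows that every element $I_k(f_n)$ of $\mathcal P_k$ is flat along $\mathcal U$.

Let $\mathcal B_k$ be the space of sequences of degree at most $k$ that are polynomials in elements of $\bigcup_i\mathcal P_i$. We show by induction that its closure contains all sequences of degree at most $k$. The case $k=0$ is trivial. For $k\ge1$ the closure contains all lower degrees and $\mathcal P_k$. By the product formula, each generator of $\mathcal D_k$ equals $I_i(a_n)I_{k-i}(a_n')$ plus terms of lower degree. It therefore lies in the closure, by the induction hypothesis and continuity of multiplication. This completes the induction.

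Approximate $(P_n)$ within $\tau/2$ by such a polynomial. Only finitely many ultralimits are involved, and they are ordinary limits along a subsequence. ∎

**Lemma 3.** *Let $G_n$ be a vector of flat sequences in standard Gaussian vectors $Z_n$, and let $\Pi_n$ be orthogonal projections. Put $G_n'=\mathbb E(G_n\mid\Pi_nZ_n)$ and $G_n''=G_n-G_n'$, and suppose that their covariance matrices converge. Then $(G_n',G_n'')$ converges, in law and with all moments, to a pair $(N',N'')$ of independent centred Gaussian vectors. For every continuous $u$ of polynomial growth,*

$$\mathbb E\{u(G_n'')\mid\Pi_nZ_n\}\to\mathbb Eu(N'')\quad\text{in }L^2 .$$

*Proof.* Conditioning replaces a kernel $f$ by $\Pi_n^{\otimes k}f$, which does not increase the operator norms. So $G_n'$ and $G_n''$ are flat. They are uncorrelated, and the first claim follows from (F2) and (F1).

Let $\tilde G_n''$ be $G_n''$ recomputed with an independent copy of $(I-\Pi_n)Z_n$. The vectors $G_n''$ and $\tilde G_n''$ are flat and uncorrelated, hence asymptotically independent. The conditional expectation in the display has second moment $\mathbb E\,u(G_n'')u(\tilde G_n'')\to\{\mathbb Eu(N'')\}^2$, and its mean tends to $\mathbb Eu(N'')$. ∎

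## B. Proof for Theorem 1

Write $\lambda_n^2=\frac12\sum_jH_j^2x_j^2$ and $e_n=\max_jH_j^2x_j$, and recall that $H_j^2=1+2b_j^2$.

*Power of the test.* Let $Y=\theta+\xi$ and $S=B\theta+\zeta$. Then $T=M+T_0+T_1$, where

$$M=\sum_jx_jH_j^2\theta_j^2,\qquad T_0=\sum_jx_j(\xi_j^2-1+2b_j\xi_j\zeta_j),\qquad T_1=2\sum_jx_j\theta_j(E_j\xi_j+b_j\zeta_j).$$

Optimality of $x$ over the convex set $\mathcal K$ gives $M\ge2\lambda_n^2$ on $\Theta$. The variance of $T_0$ is $4\lambda_n^2$, and each summand has variance at most $2e_n^2$. So $T_0\Rightarrow N(0,4\lambda^2)$ by (F1) and Lyapunov's theorem. Since $E_j^2+b_j^2\le H_j^4$, we have $\operatorname{Var}T_1\le4e_nM$.

The conditional null law of $T$ is that of a sum of independent centred quadratics, with total variance

$$v=\sum_j(2x_j^2+4x_j^2b_j^2S_j^2).$$

Here $x_jb_jS_j=x_jb_j\zeta_j+x_jb_j^2\theta_j$, with $\sum_j(x_jb_j^2\theta_j)^2\le e_nM$ and $\sum_j(x_jb_j)^4\to0$.

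Take any sequence of alternatives, and a subsequence on which $M$ has a limit in $[2\lambda^2,\infty]$. If the limit is finite, then in probability $v\to4\lambda^2$ and the largest term of $v$ tends to zero. The critical value then tends to $2\lambda z_\alpha$, and the limiting power is at least $\Phi(\lambda-z_\alpha)$. If $M\to\infty$, then $T/M\to1$ in probability. The critical value is at most $\sqrt{v/\alpha}=O_P(1+\sqrt{e_nM})$, so the power tends to one.

*Upper bound.* Under the alternative take $\theta_j=\pm\sqrt{x_j}$ and $\delta=0$, with independent fair signs. Under the null take $\theta=0$ and $\delta_j=\pm b_j\sqrt{x_j}$. The two mixtures give $S$ the same law. Their likelihood ratio is $\prod_jL_j$, where

$$L_j=e^{-x_j/2}\{\cosh(\sqrt{x_j}\,Y_j)+t_j\sinh(\sqrt{x_j}\,Y_j)\},\qquad t_j=\tanh(b_j\sqrt{x_j}\,S_j).$$

Under the null mixture the $L_j$ are independent with mean one, and $\mathbb Et_j^2=b_j^2x_j\{1+O(e_n)\}$. Hence

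$$\operatorname{Var}L_j=\cosh x_j-1+\mathbb Et_j^2\,\sinh x_j=\tfrac12H_j^2x_j^2\{1+O(e_n)\},$$

and $\|L_j-1\|_4=O(x_j+b_jx_j)$. Thus $\sum_j\operatorname{Var}L_j\to\lambda^2$ and $\sum_j\mathbb E(L_j-1)^4\to0$. It follows that $\sum_j\log L_j\Rightarrow N(-\lambda^2/2,\lambda^2)$. By the Neyman–Pearson lemma and contiguity, a test with average level $\alpha+o(1)$ has average power at most $\Phi(\lambda-z_\alpha)+o(1)$.

*The benchmark.* Apply what has been proved with $B=0$ to the set $(cH)^{1/2}\Theta$. The minimizer is $(cH_jx_j)_j$, and $\lambda$ becomes $c\lambda$. The mean of the statistic is $c^2M$. Moving $\theta$ by at most $R$ changes $\sqrt M$ by at most $R\sqrt{e_n}\to0$, so the enlargement does not affect the limit. ∎

## C. Proof for Theorem 2

The proof combines a hybrid argument with a blowing-up argument. Put $\rho=\sqrt{1-\eta}$ and $m=\lceil\bar E\rceil$. Let $(Y',S')=\rho(Y,S)+\sqrt\eta\,Z'$ with $Z'$ independent and standard Gaussian. This is model (1) with parameter $(\rho\theta,\rho\delta)$. Averaging a test over auxiliary noise preserves its power and its conditional level.

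*Step 1: a weak conditional test.* Let $D=(J/m)^{1/2}\preceq I$ and let $\xi$ be independent and standard Gaussian. Define

$$X^*=DY'+(I-D^2)^{1/2}\xi,\qquad Y^\circ=(I-D^2)^{1/2}Y'-D\xi .$$

When $\theta=0$, the vector $X^*$ is standard Gaussian and independent of $(Y^\circ,S')$.

When $\delta=0$, we have $X^*\sim N(\rho D\theta,I)$. The pair $(Y^\circ,S')$ is independent of $X^*$ and carries information $\rho^2(m-1)D^2$. By sufficiency it can be randomized, without knowledge of $\theta$, into $m-1$ independent copies of $X^*$. We thus obtain $m$ independent blocks with total information $(1-\eta)J$, and we may place $X^*$ in any position.

Fix a finitely supported prior $\pi$ on $\Theta$. Factor the likelihood ratio of the blocks, for $\pi$ against $\theta=0$, as $L=\prod_{i=1}^mL_i$. Here $L_i$ is the conditional likelihood ratio of block $i$ given the earlier blocks.

Put $A=\varepsilon/(2\alpha_0)$. The assumed test gives $\varepsilon\le A\alpha_0+P_\pi(L>A)$, so $P_\pi(L>A)\ge\varepsilon/2$. Hence, for some $i$,

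$$P_\pi(L_i>A^{1/m})\ge\omega:=\varepsilon/(2m).$$

Place $X^*$ in position $i$ and reject when $L_i>A^{1/m}$. The function $L_i$ integrates to one in its last argument, so this test has conditional level $A^{-1/m}$. By Lemma 1, a single test $\psi_1(Y',S')$ of this conditional level has power at least $\omega$ throughout $\Theta$.

*Step 2: amplification.* Let $\bar\psi(z)=\mathbb E\psi_1(\rho z+\sqrt\eta Z')$ for $z=(y,s)$. For each $\theta\in\Theta$, the closed set $\{\bar\psi\ge\omega/2\}$ has $P_{\theta,0}$-probability at least $\omega/2$. By (F3), its $t$-neighbourhood has probability at least $1-\varepsilon$ for some $t=t(\omega,\varepsilon)>0$. On that neighbourhood the Neyman–Pearson lemma gives

$$\bar\psi\ge\kappa:=\Phi\{\Phi^{-1}(\omega/2)-t/\sqrt\eta\}.$$

So the test $1\{\bar\psi\ge\kappa\}$ has power at least $1-\varepsilon$. By Markov's inequality its conditional level is at most $A^{-1/m}/\kappa$. Since $\kappa$ does not depend on $\alpha_0$, this is at most $\varepsilon$ for small $\alpha_0$. ∎

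## D. Proof for Theorem 3

The idea is that a likelihood ratio that is not large depends essentially on finitely many flat polynomials. The linear ones can be removed from the benchmark by a bounded shift of $\theta$. For all the others, the part that is independent of $S$ is at least as informative as the benchmark.

Define $\eta$ by $(1-\eta)^2=1-\varepsilon$, and put $\tau=\alpha\varepsilon/20$. Suppose that no $R$ works. By Lemma 1, for each integer $n$ there are then a problem $(p,J,\Theta)$ and a finitely supported prior $\pi$ on $\Theta$ such that

$$\text{every test of conditional level }\alpha\text{ has average power less than }b-\varepsilon, \tag{3}$$

where $b=\operatorname{Pow}_\alpha\{\Theta^n;(1-\varepsilon)H\}$. In this section $n$ only indexes this sequence. We suppress it and pass to subsequences freely.

*Step 1: removing the easy alternatives.* Let $A=1/\alpha_0(\eta,\tau,\bar E)$, with $\alpha_0$ from Theorem 2. Let $Q_\theta=N(\sqrt{1-\eta}\,J^{1/2}\theta,I)$, and let $L$ be the $\gamma$-density of $\int Q_\theta\,d\pi$. Put

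$$\Theta_1=\{\theta\in\operatorname{supp}\pi:Q_\theta(L>A)\ge\tau\}.$$

Since $\gamma(L>A)\le1/A$, Theorem 2 gives a test $\psi_1$ of conditional level $\tau$ with power at least $1-\tau$ on $\Theta_1$.

Let $\pi_0$ be the unnormalized restriction of $\pi$ to the complement of $\Theta_1$, and let $m_0$ be its mass. Let $L_0\le L$ be the density of $\int Q_\theta\,d\pi_0$. The function $f=L_01\{L\le A\}$ satisfies $0\le f\le A$ and $\|L_0-f\|_1\le\tau$.

*Step 2: the remaining likelihood ratio.* In Steps 2–5 we add noise to $(Y,S)$ as in Section C, so that $\theta$ is multiplied by $\sqrt{1-\varepsilon}$, and we keep the same letters. The symbol $\mathbb E$ now refers to the law under which all variables are standard Gaussian.

The statistic $U=J^{-1/2}(Y+BS)$ is sufficient when $\delta=0$. The $\pi_0$-mixture has density $\ell(U)$ with $\ell=\mathsf T_\rho L_0$, where $\mathsf T_\rho$ is the Ornstein–Uhlenbeck operator with correlation $\rho=\sqrt{1-\eta}$. Therefore

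$$\|\ell-\mathsf T_\rho f\|_1\le\tau,\qquad0\le\mathsf T_\rho f\le A. \tag{4}$$

Truncating the Hermite expansion of $\mathsf T_\rho f$ at degree $k$ costs at most $A\rho^k$ in $L^2$. Fix $k$ so that this is at most $\tau$. Lemma 2 then gives a fixed polynomial $F$ with

$$\mathbb E\,|\ell(U)-F(G_1,G)|\le3\tau. \tag{5}$$

Here $G_1$ consists of a fixed number $k_1$ of linear forms $v_l^\top U$, and $G$ consists of a fixed number of flat functions of $U$ of orders at least two.

*Step 3: the covariance inequality.* Let $C=\operatorname{diag}(c_j)$ with $c_j^2=H_j/E_j\le1$. With $\xi$ independent and standard Gaussian, put

$$X=CU+(I-C^2)^{1/2}\xi .$$

Under the alternative $\theta$, the vector $X\sim N(\sqrt{1-\varepsilon}\,H^{1/2}\theta,I)$ is the benchmark observation. The correlation of $U_j$ with $X_j$ is $c_j$. Its correlation $a_j$ with $S_j$ satisfies $a_j^2=1-1/E_j$. The choice of $H$ gives exactly

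$$c_j^4+a_j^4=\frac{2E_j-1+(E_j-1)^2}{E_j^2}=1 .$$

A multi-index $\nu$ with $|\nu|\ge2$ contains two indices $i$ and $j$, possibly equal. By the Cauchy–Schwarz inequality,

$$c^{2\nu}+a^{2\nu}\le c_i^2c_j^2+a_i^2a_j^2\le1,$$

where $c^{2\nu}=\prod_lc_l^{2\nu_l}$. The orthonormal Hermite polynomials satisfy

$$\mathbb E\{\mathrm{He}_\nu(U)\mid X\}=c^\nu\,\mathrm{He}_\nu(X),\qquad\mathbb E\{\mathrm{He}_\nu(U)\mid S\}=a^\nu\,\mathrm{He}_\nu(S).$$

Expanding any linear combination of the components of $G$ in this basis gives

$$\operatorname{Cov}\,\mathbb E(G\mid X)\ \preceq\ \operatorname{Cov}\{G-\mathbb E(G\mid S)\}. \tag{6}$$

Let $\Pi$ be the orthogonal projection onto the span of the $k_1$ vectors $Cv_l$, and let $X^\circ=(I-\Pi)X$. Then $\mathbb E(G_1\mid X^\circ)=0$. Define

$$G^\circ=\mathbb E(G\mid X^\circ),\qquad G^*=G-\mathbb E(G\mid S).$$

Along a subsequence, the covariance matrices of $G_1$, $G$, $G^\circ$ and $G^*$ converge to $\Gamma_1$, $\Gamma$, $\Gamma^\circ$ and $\Gamma^*$. Since $X^\circ$ is a function of $X$, inequality (6) gives $\Gamma^\circ\preceq\Gamma^*\preceq\Gamma$.

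*Step 4: a benchmark test that ignores the linear forms.* Take a level-$\alpha$ test of $X$ with power at least $b$ on $\Theta^n$. Replace $\Pi X$ by fresh standard Gaussian noise and average over that noise. This gives a level-$\alpha$ test $\chi(X^\circ)$. Its power at $\theta$ equals the power of the original test at

$$\tilde\theta=\theta-H^{-1/2}\Pi H^{1/2}\theta .$$

Since $H\succeq I$, we have $\tilde\theta\in\Theta^n$ whenever $\theta\in\Theta$ and $\|\Pi H^{1/2}\theta\|\le n$.

For the remaining $\theta$, the event $\|\Pi X\|^2>n$ has probability tending to one uniformly. By (4), the $\pi_0$-mixture gives this event mass at most $\tau+A\,P(\chi^2_{k_1}>n)=\tau+o(1)$. So the remaining $\theta$ have $\pi_0$-mass at most $\tau+o(1)$, and

$$\mathbb E\{\chi\,\ell(U)\}\ge bm_0-\tau-o(1). \tag{7}$$

*Step 5: a conditional test that does as well.* For $0\preceq\Delta\preceq\Gamma$, let $N_\Delta\sim N(0,\Delta)$ and define

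$$F_\Delta(z)=\mathbb EF(N_1,z+N_2),\qquad\Lambda(\Delta)=\inf_{t\ge0}\big[t\alpha+\mathbb E\{F_\Delta(N_\Delta)-t\}_+\big],$$

where $N_1\sim N(0,\Gamma_1)$ and $N_2\sim N(0,\Gamma-\Delta)$ are independent. By the Neyman–Pearson lemma, $\Lambda(\Delta)$ is the maximum of $\mathbb E\,u(N_\Delta)F_\Delta(N_\Delta)$ over $0\le u\le1$ with $\mathbb Eu(N_\Delta)\le\alpha$.

If $\Delta\preceq\Delta'$, realize $N_{\Delta'}$ as $N_\Delta$ plus independent noise. Then $F_\Delta(N_\Delta)=\mathbb E\{F_{\Delta'}(N_{\Delta'})\mid N_\Delta\}$, and Jensen's inequality shows that $\Lambda$ is nondecreasing.

Apply Lemma 3 to $(G_1,G)$, conditioning on $X^\circ$. Chaoses of different orders are uncorrelated, so $(G_1,G-G^\circ)$ has limiting covariance $\operatorname{diag}(\Gamma_1,\Gamma-\Gamma^\circ)$. Expanding the polynomial $F$ in $G^\circ$ and $(G_1,G-G^\circ)$ gives

$$\mathbb E\{F(G_1,G)\mid X^\circ\}-F_{\Gamma^\circ}(G^\circ)\to0\quad\text{in }L^1 .$$

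For every $t\ge0$ we have $\mathbb E\{\chi F_{\Gamma^\circ}(G^\circ)\}\le t\alpha+\mathbb E\{F_{\Gamma^\circ}(G^\circ)-t\}_+$. Hence

$$\limsup\ \mathbb E\{\chi F(G_1,G)\}\le\Lambda(\Gamma^\circ)\le\Lambda(\Gamma^*). \tag{8}$$

Choose a continuous $u$ with values in $[0,1]$ such that $\mathbb Eu(N_{\Gamma^*})\le\alpha$ and $\mathbb E\,u(N_{\Gamma^*})F_{\Gamma^*}(N_{\Gamma^*})\ge\Lambda(\Gamma^*)-\tau$. Define

$$\psi_2(Y,S)=u(G^*)\,\min\Big[1,\ \frac{\alpha}{\mathbb E\{u(G^*)\mid S\}}\Big].$$

This test has conditional level $\alpha$ by construction.

Apply Lemma 3 again, now conditioning on $S$. The second factor of $\psi_2$ tends to one in probability. The vectors $G_1$, $G^*$ and $G-G^*$ converge to independent Gaussian vectors with covariances $\Gamma_1$, $\Gamma^*$ and $\Gamma-\Gamma^*$. Hence

$$\liminf\ \mathbb E\{\psi_2F(G_1,G)\}\ge\Lambda(\Gamma^*)-\tau .$$

Combining this with (8), (7) and two uses of (5) gives

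$$\mathbb E\{\psi_2\,\ell(U)\}\ge bm_0-8\tau-o(1).$$

*Step 6: conclusion.* Average $\psi_2$ over the noise added in Step 2, so that it becomes a test of the original data. The test $\max\{\psi_1,(1-\tau/\alpha)\psi_2\}$ has conditional level $\alpha$. Its average power under $\pi$ is at least

$$(1-\tau)(1-m_0)+bm_0-8\tau-\tau/\alpha-o(1)\ \ge\ b-10\tau/\alpha-o(1)\ =\ b-\varepsilon/2-o(1).$$

This contradicts (3). ∎

## E. Proof for Theorem 4

Put $\sigma=n^{-1/10}$ and let $\xi$ be an independent standard Gaussian vector. We use two elementary bounds on total variation distance.

* Adding $\sigma\xi$ to two random vectors at $\mathcal W_2$ distance $a$ leaves them at total variation distance at most $a/\sigma$.
* If the eigenvalues of $\Sigma_2$ are bounded below, then $N(\mu,\Sigma_1)$ and $N(\mu,\Sigma_2)$ are at distance $O(\|\Sigma_1-\Sigma_2\|_F)$, uniformly in $\mu$. This follows from Pinsker's inequality.

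*Parts (a) and (b).* Let $\hat\Sigma$ be the sample covariance of $w$ over the first $m=\lceil n^{4/5}\rceil$ subjects. Round it to rational entries with Frobenius error at most $1/n$, so that it takes countably many values. Let $\bar w$ be the mean over the other subjects, and put $W=\sqrt n\,\bar w+\sigma\xi$.

If $\hat\Sigma$ has an eigenvalue outside $[c_0/2,2/c_0]$, accept. Otherwise apply to $W$ a robust level-$\alpha$ test for the Gaussian problem $(\mathcal M_n,\hat\Sigma)$ whose power is within $1/n$ of optimal.

By (F4) and the first bound, the law of $W$ is within $O\{d\log n/(\sigma\sqrt n)\}=o(1)$ of

$$N\Big(\sqrt n\,\mathbb E_Qw,\ \tfrac{n}{n-m}\Sigma_Q+\sigma^2I\Big).$$

Uniformly in $Q$, we have $\mathbb E_Q\|\hat\Sigma-\Sigma_Q\|_F=O(d/\sqrt m)=o(1)$. Also $(m/n+\sigma^2)\sqrt d\to0$. So, given $\hat\Sigma$ and on the event that the eigenvalue check is passed, $W$ is within $o_P(1)$ of $N(\sqrt n\,\mathbb E_Qw,\hat\Sigma)$ in total variation, uniformly in $Q$. Shifting the mean by at most $\epsilon_n$ costs $O(\epsilon_n)$. This proves (a).

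Under the assumptions of (b), the check is passed with probability tending to one, and the conditional power is at least $\operatorname{Rob}_\alpha(\mathcal M_n;\hat\Sigma)-o_P(1)$. By the second bound, a robust test for $\Sigma_Q$ has level $\alpha+o_P(1)$ under $\hat\Sigma$, and its power changes by $o_P(1)$. Rescaling that test gives $\operatorname{Rob}_\alpha(\mathcal M_n;\hat\Sigma)\ge\operatorname{Rob}_\alpha(\mathcal M_n;\Sigma_Q)-o_P(1)$. This proves (b).

*Part (c).* Consider the two priors of Section B, expressed as priors on $\mu=(\mu_g,\mu_h)$. We have $\sum_jx_j\le(p\sum_jx_j^2)^{1/2}=O(\sqrt p)$, and $B$ is bounded by Condition 2. So $\|\mu\|=O(d^{1/4})$ on both supports.

Let $\Psi(u)=\log\mathbb E_{P_n}\exp(u^\top w)$. On the ball $\|u\|\le d^{-1/2}$ the tilted densities are bounded above and below. Hence $\Psi$ is uniformly strongly convex there, and $\nabla\Psi(0)=0$. The minimizer $u$ of $\Psi(u)-u^\top\mu/\sqrt n$ over the ball therefore has norm $O(d^{1/4}/\sqrt n)$, and it is interior for large $n$. The law $Q_\mu\propto\exp(u^\top w)P_n$ satisfies

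$$\sqrt n\,\mathbb E_{Q_\mu}w=\mu,\qquad\|\Sigma_{Q_\mu}-\Sigma_{P_n}\|_F=O(d\|u\|)=o(1).$$

Now form $W=\sqrt n\,\bar w+\sigma\xi$ from the full sample. For any test $\varphi$ of the data, put $\bar\varphi(W)=\mathbb E_{P_n}(\varphi\mid W)$.

Let the data follow $Q_\mu$ and let $\xi\sim N(\sigma\sqrt n\,u,I)$. Relative to the reference law, the joint density is proportional to $\exp(\sqrt n\,u^\top W)$. The conditional law of the data given $W$ is therefore unchanged, and $\mathbb E_{Q_\mu}\varphi=\mathbb E\bar\varphi(W)$.

We have $\sigma\sqrt n\|u\|=O(\sigma d^{1/4})\to0$. By (F4) and the two bounds above, $W$ is within $o(1)$ of $N(\mu,\Sigma_{P_n})$ in total variation, uniformly over both supports.

If $\varphi$ has property (a), then $\bar\varphi$ is a test in the Gaussian experiment with average level at most $\alpha+o(1)$ under the null prior. By Section B its average power is at most $\Phi(\lambda-z_\alpha)+o(1)$. Some $Q_\mu$ with $\mu$ in the support of the alternative prior therefore has the stated properties. ∎
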